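\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ah}{A_{\mathrm{hom}}}
\newcommand{\pb}{\overline{p}}

\numberwithin{equation}{section}

\title[A short proof of the first-order expansion]{A short proof of the first-order expansion of homogenized coefficients under Bernoulli perturbations}
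\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conductances of a stationary random medium on $\Z^d$ are replaced, independently and with probability $p$, by those of a second medium. Mourrat proved that the homogenized matrix has a first-order expansion in $p$ around every point of $[0,1]$, and identified the coefficient. We give a short proof of this theorem, with a quadratic error term. It rests on an exact three-term identity, in which the perturbed edges interact through a bounded operator with zero diagonal.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Seen from far away, a network of stationary, ergodic and uniformly elliptic conductances behaves like a homogeneous conductor, described by a constant matrix. Suppose that each edge, independently and with probability $p$, has its conductance changed by an amount of order one. Mourrat \cite{mourrat} proved that the homogenized matrix is then a differentiable function of $p$, and that its derivative is obtained by summing the effects of single-edge changes. The error in his first-order expansion is $o(p^{2-\eta})$ for every $\eta>0$.

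Our purpose is to give a short and self-contained proof of this theorem. We obtain the expansion around every value of the parameter, with error $O(p^2)$, together with the descriptions of the derivative given in \cite{mourrat}.

\medskip

The reason to expect a quadratic error is simple. The response of one perturbed edge can be computed exactly. Everything else involves at least two distinct perturbed edges, and so should carry a factor $p^2$. The obstacle is that the interaction between two edges at distance $r$ is typically of size $r^{-d}$, which is not summable.

We avoid estimating this interaction pair by pair. Let $K$ be the matrix of mixed second differences of the Green function, and let $N$ be $K$ with its diagonal set to zero. The effect of the perturbation is the quadratic form of a bounded operator $T$, supported on the perturbed edges, and the resolvent identity gives
\begin{equation}
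\label{e:intro}
T=S-SNS+SNTNS,
\end{equation}
where $S$ is the diagonal matrix of single-edge responses. The first term yields the derivative. Since $N$ has zero diagonal, each of the other two terms contains two independent Bernoulli variables, and the energy estimate for $K$ shows that it is $O(p^2)$.

\medskip

We now compare this with earlier work. Expansions of this type were proposed for periodic reference media by Anantharaman and Le~Bris \cite{al1,al2}. The proof in \cite{mourrat} uses parabolic regularity, annealed bounds on the Green function and quantitative estimates on the corrector. Duerinckx and Gloria \cite{dg} showed that none of these is needed. Building on energy estimates of Anantharaman and Le~Bris, they proved analyticity in $p$ for stationary ergodic media, in the continuum as well as on the lattice. In particular, the quadratic error and the generality of Theorem~\ref{t:main} below are already known.

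The simplest earlier proof that we know of is the argument for disjoint inclusions in \cite[Section~3]{dg}, stopped at second order. It writes the remainder of a cluster expansion in terms of differences of correctors with and without given defects, rearranges the sums over the defects, and proves energy estimates for the resulting sums. This scheme has since been adapted to particle systems \cite{ggmn}, to Poisson inclusions \cite{dg-gevrey} and to supercritical percolation \cite{guzhao}. The short proof of the Clausius--Mossotti formula in \cite{dg-cm} concerns a different problem, that of dilute inclusions in a homogeneous medium. In the present proof, \eqref{e:intro} replaces the cluster expansion and its rearrangement, and the norm of $K$ replaces the estimates on sums of correctors. We only treat the first order, and only on the lattice.

Several ingredients are borrowed. Identity \eqref{e:intro} is a form of the multiple scattering equations of physics \cite{watson}. For resistor networks, the corresponding single-bond $T$-matrix series, around a homogeneous medium, appears in the work of Bergman and Kantor \cite{bk}. The formula for one perturbed edge in a random medium is standard; see for instance \cite{bsw}. The idea of proving a bound that is uniform in the regularization, so that no rate of convergence is required, is taken from \cite{dg}. The resampling that reduces a general base point to the point $0$ is taken from \cite{mourrat}. What we add is the observation that \eqref{e:intro}, written around the random medium and with its exact remainder, makes the uniform bound immediate.

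\section{Definitions and notations}
\label{s:defs}

\subsection{The homogenized matrix}
Let $d\ge2$, and let $\B$ be the set of edges $(x,x+\e_i)$, with $x\in\Z^d$ and $1\le i\le d$. We denote by $\B_0$ the set of the $d$ edges $(0,\e_i)$. A \emph{field} is a real function on $\B$. The gradient of $g:\Z^d\to\R$ is the field $\na g(x,x+\e_i)=g(x+\e_i)-g(x)$, and $\na^*$ is the transpose of $\na$, that is, minus the divergence. We fix $\xi\in\R^d$ and identify it with the field $\xi(x,x+\e_i)=\xi_i$.

Fix $0<c_-<c_+<\infty$. An \emph{environment} is a field $A$ with values in $[c_-,c_+]$. The probability space carries a measure-preserving action $(\theta_x)$ of $\Z^d$, and a random function $f$ on vertices or edges is \emph{stationary} if $f(\cdot+x)=f\circ\theta_x$ for every $x$.

We use one classical fact, which serves to define the homogenized matrix \cite{kuen,papvar}. If $A$ is a stationary ergodic environment, then there is a unique stationary gradient field $\na\phi$, measurable with respect to $A$, that is square-integrable, has mean zero, and satisfies $\na^*A(\xi+\na\phi)=0$. The function $\phi$ is the \emph{corrector}, and
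\begin{equation}
\label{e:Ah}
\xi\cdot\Ah\xi=\sum_{e\in\B_0}\E\big[\xi(e)A(e)(\xi+\na\phi)(e)\big].
\end{equation}

\subsection{Bernoulli perturbations}
Let $(A^{(0)},A^{(1)})$ be a stationary ergodic pair of environments. This covers the i.i.d.\ media of \cite{mourrat}. For $p\in[0,1]$, let $b^{(p)}$ be a field of i.i.d.\ Bernoulli variables of parameter $p$, independent of the pair, and set
\[
A^{(p)}=(1-b^{(p)})A^{(0)}+b^{(p)}A^{(1)}.
\]
This environment is stationary and ergodic, and we call $\Ah^{(p)}$ its homogenized matrix. The environments $A^{(p,e^+)}$ and $A^{(p,e^-)}$ are obtained from $A^{(p)}$ by setting $b^{(p)}(e)$ to $1$ and to $0$ respectively.

\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{s:reg} sets up the regularized corrector equation. The core of the proof consists of the identity of Section~\ref{s:identity} and of its average, computed in Section~\ref{s:linear}. The main theorem is stated and proved in Section~\ref{s:expansion}. Section~\ref{s:periodiz}, which is not needed for that proof, recovers the other formulas of \cite{mourrat} for the derivative.

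\medskip

\noindent\textbf{Notation.} A field is identified with the diagonal matrix of multiplication by it. We write $\cH$ for the space of stationary random fields that are bounded by a deterministic constant, with
\[
\la f,h\ra=\sum_{e\in\B_0}\E[f(e)h(e)],\qquad \|f\|^2=\la f,f\ra.
\]
Operator norms refer to this norm. Constants denoted by $c$ depend only on $c_-$ and $c_+$.

\section{Regularized elliptic equations}
\label{s:reg}

The facts in this section are standard, and we include their proofs. Let $A$ be an environment, let $\mu>0$, and put $L=\mu+\na^*A\na$. With $m=2dc_+$, the symmetric matrix $Q=m-\na^*A\na$ has nonnegative entries and row sums $m$. Hence $L$ is invertible on bounded functions, and $L^{-1}=\sum_{k\ge0}(\mu+m)^{-k-1}Q^k$ is a symmetric matrix with nonnegative entries and row sums $1/\mu$. We define
\[
K=\na L^{-1}\na^*,\qquad R(e)=K(e,e),\qquad N=K-R.
\]
The matrices $K$ and $N$ are symmetric, and $\sum_{e'}|K(e,e')|\le 4d/\mu$. This bound justifies all the matrix products, and all the exchanges of sums and expectations, performed below at fixed $\mu$. One may think of $R(e)$ as the effective resistance between the endpoints of $e$.

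The regularized corrector $\phi_\mu=-L^{-1}\na^*A\xi$ is the unique bounded solution of $\mu\phi_\mu+\na^*A(\xi+\na\phi_\mu)=0$. We set
\begin{equation}
\label{e:defu}
u=\xi+\na\phi_\mu=(I-KA)\xi,\qquad J_\mu(A)=\sum_{e\in\B_0}\xi(e)A(e)u(e).
\end{equation}
In the notation of \cite{mourrat}, $J_\mu(A)$ is the value of $\xi\cdot A(\xi+\na\phi_\mu)$ at the origin.

\begin{lem}[energy estimate]
\label{l:energy}
For every environment, $0\le A(e)R(e)\le1$. If $A$ is stationary, then $K$ is a symmetric operator on $\cH$ and $\|K\|\le1/c_-$. In particular, $N$ is symmetric on $\cH$, $\|N\|\le2/c_-$, and $\|u\|\le c|\xi|$.
\end{lem}

\begin{proof}
The summable function $g=L^{-1}\na^*\1_e$ has gradient $K(\cdot,e)$. Testing the equation $Lg=\na^*\1_e$ against $g$ gives
\begin{equation}
\label{e:energy1}
R(e)=\mu\sum_x g(x)^2+\sum_{e'}A(e')K(e',e)^2\ge A(e)R(e)^2,
\end{equation}
which proves the first claim.

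Let $A$ be stationary and $f,h\in\cH$. The function $\psi_f=L^{-1}\na^*f$ is bounded and stationary, with gradient $Kf$. By stationarity, $\la\na\psi_f,h\ra=\E[\psi_f(0)\,\na^*h(0)]$. Substituting $\na^*h=L\psi_h$ and integrating by parts again, we get
\begin{equation}
\label{e:energy2}
\la Kf,h\ra=\mu\,\E[\psi_f(0)\psi_h(0)]+\la Kf,AKh\ra.
\end{equation}
The right side is symmetric in $f$ and $h$. For $h=f$, it gives $c_-\|Kf\|^2\le\|Kf\|\,\|f\|$.
\end{proof}

\begin{lem}[removing the regularization]
\label{l:limit}
Let $A$ be stationary and ergodic. As $\mu\to0$, each $\na\phi_\mu(e)$ converges weakly in $L^2$ to $\na\phi(e)$. Consequently, $\E[J_\mu(A)]\to\xi\cdot\Ah\xi$.
\end{lem}

\begin{proof}
By \eqref{e:energy2} with $f=h=-A\xi$, both $\na\phi_\mu(e)$ and $\sqrt\mu\,\phi_\mu(x)$ are bounded in $L^2$. Any weak limit point $\chi$ of $\na\phi_\mu$ is a stationary function of $A$ with mean zero. It has no circulation around any cycle, so it is a gradient. Since $\mu\phi_\mu\to0$, it satisfies $\na^*A(\xi+\chi)=0$. Thus $\chi=\na\phi$, and \eqref{e:Ah} gives the last claim.
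\end{proof}

\section{An exact perturbation formula}
\label{s:identity}

In this section, $A$ and $A'$ are two arbitrary environments, and primes mark the objects attached to $A'$. We define
\[
C=A'-A,\qquad T=C-CK'C,\qquad S=\frac{C}{1+CR}.
\]
By Lemma~\ref{l:energy}, the denominator $1+CR=(1-AR)+AR\cdot(A'/A)$ is a convex combination of $1$ and $A'/A$. It is therefore at least $c_-/c_+$, and $|S|\le c$.

\begin{lem}[perturbation at any set of edges]
\label{l:identity}
We have
\begin{gather}
u'=u-KTu,\qquad Cu'=Tu,\qquad A'u'-Au=(I-AK)Tu, \label{e:flux}\\
T=S-SNS+SNTNS. \label{e:T}
\end{gather}
If $A$ and $A'$ differ at only one edge, then $T=S$.
\end{lem}

\begin{proof}
Since $L'-L=\na^*C\na$, the resolvent identity reads $K-K'=KCK'$. Multiplying it on the right by $C$ gives $K'C=KT$.

Subtracting the two corrector equations gives $L'(\phi'_\mu-\phi_\mu)=-\na^*Cu$, so that $u'=u-K'Cu$. This yields the first two formulas in \eqref{e:flux}. The third follows from $A'u'-Au=Cu'+A(u'-u)$.

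Next, $T=C-CKT=C-CRT-CNT$. Moving $CRT$ to the left and dividing by $1+CR$, we obtain
\[
T=S-SNT.
\]
By transposition, $T=S-TNS$. Inserting this into the right side of the last display proves \eqref{e:T}. Finally, if $C$ is supported on one edge $e$, then $S$ and $T$ vanish outside the entry $(e,e)$, and $SNT=0$ because $N(e,e)=0$.
\end{proof}

\section{Linear approximation of the regularized coefficients}
\label{s:linear}

Let $(A,\hat A)$ be a stationary pair of environments, and let $b$ be a field of i.i.d.\ Bernoulli variables of parameter $s$, independent of this pair. We compare $A$ with $A'=(1-b)A+b\hat A$. We denote by $A^e$ the environment equal to $\hat A$ at $e$ and to $A$ elsewhere.

\begin{prop}[uniform quadratic error]
\label{p:linear}
For every $\mu>0$ and $s\in[0,1]$,
\[
\Big|\E[J_\mu(A')-J_\mu(A)]-s\sum_{e\in\B}\E[J_\mu(A^e)-J_\mu(A)]\Big|\le c|\xi|^2s^2,
\]
and the series converges absolutely.
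\end{prop}

\begin{proof}
Consider the field
\[
w=\frac{\hat A-A}{1+(\hat A-A)R}\;u\ \in\cH.
\]
It satisfies $\|w\|\le c|\xi|$. Like $u$ and $N$, it is a function of $(A,\hat A)$ alone.

For the pair $(A,A^e)$, Lemma~\ref{l:identity} gives $Tu=w(e)\1_e$. We sum the last formula of \eqref{e:flux} over $e$; the sum converges absolutely because the rows of $K$ are uniformly summable. By the symmetry of $K$ and \eqref{e:defu},
\begin{equation}
\label{e:first}
\sum_{e\in\B}\E[J_\mu(A^e)-J_\mu(A)]=\la\xi,(I-AK)w\ra=\la u,w\ra.
\end{equation}

For the pair $(A,A')$, the same formula gives $\E[J_\mu(A')-J_\mu(A)]=\la u,Tu\ra$. Here $Su=bw$ and $T=bTb$. Setting $r=bN(bw)$, we deduce from \eqref{e:T} that
\[
\la u,Tu\ra=\la u,bw\ra-\la bw,N(bw)\ra+\la r,Tr\ra.
\]
The first term equals $s\la u,w\ra$. Since $N$ has zero diagonal, the second only involves products $b(e)b(e')$ with $e\ne e'$, which have mean $s^2$. Therefore
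\begin{equation}
\label{e:exact}
\E[J_\mu(A')-J_\mu(A)]=s\la u,w\ra-s^2\la w,Nw\ra+\la r,Tr\ra.
\end{equation}
For the same reason, the value of $N(bw)$ at $e$ is independent of $b(e)$, and so
\[
\|r\|^2=s\,\|N(bw)\|^2\le s\,\|N\|^2\|bw\|^2=s^2\,\|N\|^2\|w\|^2.
\]
Lemma~\ref{l:energy}, applied to $A$ and to $A'$, gives $\|N\|\le c$ and $\|T\|\le c$. The last two terms in \eqref{e:exact} are thus at most $c|\xi|^2s^2$ in absolute value.
\end{proof}

\section{First-order expansion around every point}
\label{s:expansion}

\begin{thm}[first-order expansion]
\label{t:main}
Let $\pb\in[0,1]$. For every $\mu>0$, the series
\begin{equation}
\label{e:a1mu}
a_1^{(\pb)}(\mu)=\sum_{e\in\B}\E\big[J_\mu(A^{(\pb,e^+)})-J_\mu(A^{(\pb,e^-)})\big]
\end{equation}
converges absolutely. It has a finite limit $a_1^{(\pb)}$ as $\mu\to0$, and
\begin{equation}
\label{e:main}
\xi\cdot\Ah^{(\pb+p)}\xi=\xi\cdot\Ah^{(\pb)}\xi+p\,a_1^{(\pb)}+O(p^2)\qquad(\pb+p\in[0,1]).
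\end{equation}
More precisely, the error is at most $c|\xi|^2p^2/(j-\pb)^2$, where $j=1$ if $p>0$ and $j=0$ if $p<0$.
\end{thm}

\begin{proof}
Fix $p\neq0$ with $\pb+p\in[0,1]$. We apply Proposition~\ref{p:linear} with
\[
A=A^{(\pb)},\qquad \hat A=A^{(j)},\qquad s=\frac{p}{j-\pb}\in(0,1],
\]
and with $b$ independent of all the other variables. The environment $A'$ chooses between $A^{(0)}$ and $A^{(1)}$ according to the i.i.d.\ Bernoulli field $(1-b)b^{(\pb)}+jb$, whose parameter is $\pb+p$. It therefore has the law of $A^{(\pb+p)}$.

Conditioning on $b^{(\pb)}(e)$ gives
\[
\E[J_\mu(A)]=\pb\,\E[J_\mu(A^{(\pb,e^+)})]+(1-\pb)\,\E[J_\mu(A^{(\pb,e^-)})].
\]
Moreover, $A^e$ is $A^{(\pb,e^+)}$ if $j=1$, and $A^{(\pb,e^-)}$ if $j=0$. In both cases, $\E[J_\mu(A^e)-J_\mu(A)]$ is $j-\pb$ times the term indexed by $e$ in \eqref{e:a1mu}. Hence that series converges absolutely, and
\begin{equation}
\label{e:uniform}
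\left|\frac{\E[J_\mu(A^{(\pb+p)})]-\E[J_\mu(A^{(\pb)})]}{p}-a_1^{(\pb)}(\mu)\right|\le\frac{c|\xi|^2|p|}{(j-\pb)^2}.
\end{equation}
By Lemma~\ref{l:limit}, the quotient on the left converges as $\mu\to0$. The upper and lower limits of $a_1^{(\pb)}(\mu)$ are thus finite, and differ by at most twice the right side. Since $p$ can be taken arbitrarily small, they coincide. Letting $\mu\to0$ in \eqref{e:uniform} now gives \eqref{e:main}.
\end{proof}

\begin{rem}
Theorem~\ref{t:main} contains Theorems~8.1, 10.1 and 11.3 of \cite{mourrat}. It is pointed out in \cite{dg} that the original proof of the last of these lacks an estimate on the speed of convergence of $a_1^{(0)}(\mu)$. No such estimate is needed here, because $\mu$ tends to $0$ with $p$ fixed.
\end{rem}

\section{Approximation by periodization}
\label{s:periodiz}

We finally recover the descriptions of $a_1^{(\pb)}$ given in \cite[Propositions~9.1 and 9.2, Remark~10.2]{mourrat}. In this section, the pairs $(A^{(0)}(e),A^{(1)}(e))$ are i.i.d.

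For $n\ge1$, we identify $B_n=\{-n,\ldots,n\}^d$ with the torus of side $2n+1$, and the set $\B_n$ of edges $(x,x+\e_i)$, $x\in B_n$, with its edges. The random variables indexed by $\B_n$ are stationary for the translations of the torus. There, $L=\na^*A\na$ is invertible on functions of zero sum, a space that contains the range of $\na^*$. We can thus take $\mu=0$ in the definitions of Section~\ref{s:reg}, and we call the resulting objects $K_n$, $\phi_n$, $u_n$ and $J_n$. Lemmas~\ref{l:energy} and~\ref{l:identity}, Proposition~\ref{p:linear} and \eqref{e:uniform} hold on the torus, with the same proofs. Let $a_1^{(\pb)}(n)$ be given by \eqref{e:a1mu} with $\B_n$ and $J_n$ in place of $\B$ and $J_\mu$, and let $u_n^{e^\pm}$ be the field $u_n$ of the environment $A^{(\pb,e^\pm)}$.

The first part of the next lemma is classical; see for instance \cite{capiof}.

\begin{lem}[convergence of correctors]
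\label{l:periodic}
Let $A=A^{(\pb)}$ and $e,e'\in\B_0$. As $n\to\infty$, $u_n(e')$ converges in $L^2$ to $(\xi+\na\phi)(e')$, and $u_n^{e^\pm}(e')$ converges in $L^2$ to a limit $u^{e^\pm}(e')$. The corresponding regularized fields converge in $L^2$ to the same limits as $\mu\to0$.
\end{lem}

\begin{proof}
Extend $\na\phi_n$ periodically. It is bounded in $L^2$ by Lemma~\ref{l:energy}. If $Z$ is a bounded function of finitely many conductances, then $\E[(Z\circ\theta_x)\na\phi_n(\cdot+x)]=\E[Z\,\na\phi_n]$ for large $n$. Weak limit points of $\na\phi_n$ are therefore stationary, and they equal $\na\phi$ as in Lemma~\ref{l:limit}. Testing the equation for $\phi$ against $\phi_\mu$ and letting $\mu\to0$ gives $\la\na\phi,A(\xi+\na\phi)\ra=0$. By \eqref{e:energy2},
\[
\la\na\phi_n,A\na\phi_n\ra\le-\la\na\phi_n,A\xi\ra\longrightarrow-\la\na\phi,A\xi\ra=\la\na\phi,A\na\phi\ra,
\]
so the convergence is strong. This display also holds for $\phi_\mu$.

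By Lemma~\ref{l:identity}, changing $A$ at $e$ turns $u(e')$ into $u(e')-K(e',e)S(e)u(e)$, and \eqref{e:energy1} gives $|K(e',e)|\le1/c_-$. It thus remains to show that, in every environment, $K(\cdot,e)$ has a pointwise limit, which is the same for the two approximations. By \eqref{e:energy1}, any limit point is a gradient $k\in\ell^2(\B)$ with $\na^*(Ak-\1_e)=0$. Now gradients of finitely supported functions are dense among gradients in $\ell^2(\B)$. Indeed, if such a gradient is orthogonal to all of them, then its $d$ components are harmonic and vanish at infinity, hence are zero. The difference $\tilde k$ of two limit points satisfies $\na^*A\tilde k=0$, so by density $\sum A\tilde k^2=0$.
\end{proof}

\begin{prop}[other formulas for the derivative]
\label{p:periodiz}
We have
\begin{equation}
\label{e:local}
a_1^{(\pb)}(n)=\sum_{e\in\B_0}\E\big[(A^{(1)}-A^{(0)})(e)\,u_n^{e^-}(e)\,u_n^{e^+}(e)\big]
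\end{equation}
and
\[
a_1^{(\pb)}=\lim_{n\to\infty}a_1^{(\pb)}(n)=\sum_{e\in\B_0}\E\big[(A^{(1)}-A^{(0)})(e)\,u^{e^-}(e)\,u^{e^+}(e)\big].
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:periodic}, $\E[J_n(A^{(q)})]\to\xi\cdot\Ah^{(q)}\xi$ for every $q\in[0,1]$. Letting $n\to\infty$ and then $p\to0$ in the periodic version of \eqref{e:uniform} shows that $a_1^{(\pb)}(n)\to a_1^{(\pb)}$.

Choose $j\in\{0,1\}$ different from $\pb$, and take $A=A^{(\pb)}$ and $\hat A=A^{(j)}$. Let $u_n^e$ be the field of $A^e$. The identity $Cu'=Tu$ gives $w(e)=(\hat A-A)(e)\,u_n^e(e)$, so \eqref{e:first} becomes
\[
(j-\pb)\,a_1^{(\pb)}(n)=\sum_{e\in\B_0}\E\big[(\hat A-A)(e)\,u_n(e)\,u_n^e(e)\big].
\]
The variable in brackets is $j-b^{(\pb)}(e)$ times the one in \eqref{e:local}, which is independent of $b^{(\pb)}(e)$. This proves \eqref{e:local}, and Lemma~\ref{l:periodic} allows us to pass to the limit in it.
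\end{proof}

\begin{rem}
On the torus, summing the last formula of \eqref{e:flux} against $\xi$ gives, in every environment,
\[
\sum_{e'\in\B_n}\xi(e')\,(A^eu_n^e-Au_n)(e')=(\hat A-A)(e)\,u_n(e)\,u_n^e(e).
\]
For $e\in\B_0$, the right side converges in $L^1$ by Lemma~\ref{l:periodic}. With $\pb=0$ and $j=1$, this is the remaining assertion of \cite[Proposition~9.2]{mourrat}.
\end{rem}

\begin{rem}
Suppose that $A^{(0)}=\alpha$ and $A^{(1)}=\beta$ are constant. Then, for $\pb=0$, we have $u_n=\xi$, and $\alpha K_n$ is the orthogonal projection onto gradients. Its trace is $|B_n|-1$, so by symmetry $\alpha R(e)\to1/d$. Formula \eqref{e:first} gives the Clausius--Mossotti coefficient
\[
a_1^{(0)}=\frac{d\alpha(\beta-\alpha)}{\beta+(d-1)\alpha}\,|\xi|^2.
\]
\end{rem}

\end{document}
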